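\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{myenum}{\begin{enumerate}[label={\rm(\roman*)},leftmargin=5ex]}{\end{enumerate}}

\newcommand{\dN}{\mathbb{N}}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\dC}{\mathbb{C}}
\newcommand{\dD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Op}{\mathsf{H}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\frr}{\mathfrak{r}}
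\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Resonances of Smilansky Hamiltonian]{An elementary approach to resonances and bound states of Smilansky Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Exner, Lotoreichik, and Tater on the resonances and the ground state of the sub-critical Smilansky Hamiltonian $\Op_\eps$, $\eps\in(0,1)$. It covers the continuation of the resolvent, the resonance free region, the rule deciding which thresholds produce a resonance on a given sheet, and the weak coupling expansions. The remainder $\cO(\eps^5)$ in these expansions is improved to $\cO(\eps^6)$, uniformly in the sheet and with explicit dependence on the threshold. The tools are a geometric series for a three-term recurrence, a Wronskian, and Rouch\'e's theorem.
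\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the self-adjoint operator $\Op_\eps$ in $L^2(\dR^2)$ given formally by
\begin{equation}\label{eq:formal}
 -\partial_x^2+\tfrac12\big(-\partial_y^2+y^2\big)+\sqrt2\,\eps y\,\delta(x),
 \qquad \eps\in(0,1).
\end{equation}
It goes back to Smilansky's work~\cite{Sm04} on irreversibility in quantum graphs. Its spectral theory was developed by Solomyak~\cite{S04,S06} and by Naboko and Solomyak~\cite{NS06}; see~\cite{E20} for a survey.

Exner, Lotoreichik, and Tater~\cite{ELT16} studied the resonances of $\Op_\eps$, which lie on a Riemann surface branched at the thresholds $\nu_n=n+1/2$. They found a resonance free region, determined the sheets on which a resonance splits off $\nu_n$ for small $\eps$, and computed its asymptotics. Their proof starts from Krein's formula and continues the resolvent sheet by sheet with the analytic Fredholm theorem. The resulting Birman--Schwinger condition is reduced to a $3\times3$ determinant, which is regularised by gluing four sheets through $\lm=\nu_n-\kappa^4$. A quadratic equation is then solved, and the implicit function theorem is applied to its roots.

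We show that these steps can be avoided by working with the recurrence satisfied by the boundary values of the channel functions. Wherever its diagonal dominates, this recurrence is solved by a geometric series. Applied to all high channels, the series continues the resolvent to every sheet at once. Applied to all channels but the $n$-th, it leaves one scalar equation $2k=\cO(\eps^2)$ for $k=\pm(\nu_n-\lm)^{1/2}$. This equation has one small root, and the quadrant containing the root decides whether the sheet carries a resonance.

The closest earlier argument is in the companion paper~\cite[\S3]{ELT17}. There the ground state asymptotics is obtained by estimating a given normalised solution of the same recurrence, and it is noted that symmetry improves the remainder to $\cO(\eps^6)$. In~\cite[\S4]{ELT17} the same reasoning is said to apply to resonances on the sheets adjacent to the physical one, with a reference to~\cite{ELT16} for details. That estimate is the precursor of our Lemma~\ref{lem:series}. It locates a solution once one is known to exist, whereas we also need existence, uniqueness, and the choice of the sheet.

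The individual devices used below are classical. The recurrence appears in~\cite{NS06}, and our resolvent formula is a one-channel form of~\cite[Thm.~6.1]{NS06}. Eliminating all channels but one is the Feshbach--Schur reduction, and $k$ is the usual local coordinate at a threshold; see e.g.~\cite{BMP18}. For decaying solutions of recurrences and the associated Green's functions see~\cite{G67,T00}. The induction in Lemma~\ref{lem:growth} is the one behind Worpitzky's theorem on continued fractions~\cite{LW92}.

\subsection*{Notations}
We write $\dN=\{1,2,\dots\}$, $\dN_0=\dN\cup\{0\}$, $\dC_\pm=\{\lm\colon\pm\Im\lm>0\}$, and $\dD_r(\lm_0)=\{\lm\colon|\lm-\lm_0|<r\}$. The symbol $w^{1/2}$ always means the principal root on $\dC\setminus(-\infty,0]$. Sequences are indexed by $\dN_0$, terms with index $-1$ are omitted, and $\sfe_n=\{\delta_{mn}\}_{m\in\dN_0}$. Inner products are linear in the first entry. The compactly supported functions in $L^2(\dR)$ form the space $L^2_{\rm c}(\dR)$.

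\subsection{Smilansky Hamiltonian}
Expansion in the normalised Hermite functions of $y$ identifies $L^2(\dR^2)$ with $\cH=\ell^2(\dN_0;L^2(\dR))$. In this representation
\[
 \Op_\eps\{u_m\}=\{-u_m''+\nu_mu_m\},\qquad \nu_m=m+\tfrac12,
\]
the derivatives being taken on $\dR\setminus\{0\}$. The domain consists of those $\{u_m\}\in\cH$ for which $u_m\in H^1(\dR)\cap H^2(\dR\setminus\{0\})$, the right-hand side belongs to $\cH$, and
\begin{equation}\label{eq:jump}
 u_m'(0+)-u_m'(0-)=\eps\big(\sqrt m\,u_{m-1}(0)+\sqrt{m+1}\,u_{m+1}(0)\big),\qquad m\in\dN_0.
\end{equation}
We quote the following facts from~\cite[Thms.~2.1, 3.1]{S06}; see also~\cite[\S\S4--5]{NS06}.

\begin{prop}\label{prop:known}
For $\eps\in(0,1)$ the operator $\Op_\eps$ is self-adjoint. Its essential spectrum is $[\nu_0,\infty)$, and its spectrum below $\nu_0$ is a finite non-empty set of eigenvalues.
\end{prop}

The second sentence serves only to define the lowest eigenvalue $\lm_1(\Op_\eps)$. No other result about $\Op_\eps$ is assumed.

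\subsection{Main results}
We begin with the ground state.

\begin{thm}\label{thm:discr}
The lowest eigenvalue of $\Op_\eps$ satisfies
\begin{myenum}
\item $\lm_1(\Op_\eps)\ge1-\sqrt{\frac14+\eps^4}$ for every $\eps\in(0,1)$;
\item $\lm_1(\Op_\eps)=\nu_0-\frac{\eps^4}{16}+\cO(\eps^6)$ as $\eps\to0+$.
\end{myenum}
\end{thm}

Next we describe the Riemann surface. For each finite set $E\subset\dN_0$ take a copy $Z_E$ of $\dC\setminus[\nu_0,\infty)$. Put $s_m=-1$ for $m\in E$ and $s_m=1$ otherwise, and define on $Z_E$
\begin{equation}\label{eq:r}
 r_m(\lm):=s_m(\nu_m-\lm)^{1/2},\qquad m\in\dN_0 .
\end{equation}
Along each interval $(\nu_j,\nu_{j+1})$, $j\in\dN_0$, glue the upper half of $Z_E$ to the lower half of $Z_{E'}$, where $E'$ is the symmetric difference of $E$ and $\{0,\dots,j\}$. The result is a connected Riemann surface $\wt Z$ on which every $r_m$ is holomorphic. The \emph{physical sheet} is $Z_\varnothing$, and the $Z_E$ are precisely the sheets at finite distance from it in the sense of~\cite{ELT16}.

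\begin{prop}\label{prop:cont}
Let $\eps\in(0,1)$, $n\in\dN_0$, and $u\in L^2_{\rm c}(\dR)$. Then
\[
 \frr_n(\lm;u):=\big\langle(\Op_\eps-\lm)^{-1}u\otimes\sfe_n,\,u\otimes\sfe_n\big\rangle
\]
extends uniquely from $Z_\varnothing$ to a meromorphic function on $\wt Z$.
\end{prop}

\begin{dfn}\label{def:res}
A point of $Z_E$ is a \emph{resonance} of $\Op_\eps$ if it is a pole of $\frr_n(\cdot;u)$ for some $n\in\dN_0$ and $u\in L^2_{\rm c}(\dR)$. These points form the set $\cR_E(\eps)$, and $\cR_E^-(\eps):=\cR_E(\eps)\cap\dC_-$.
\end{dfn}

\begin{thm}\label{thm:res}
There are absolute constants $\tau_0\in(0,1)$ and $C>0$ with the following property. Let $\eps\in(0,1)$, let $E\subset\dN_0$ be finite, and put
\[
 \cS(E):=\{n\in\dN\colon s_{n-1}\ne s_n=s_{n+1}\}.
\]
\begin{myenum}
\item Every $\lm\in\cR_E(\eps)$ satisfies $|\nu_{m-1}-\lm|\,|\nu_m-\lm|<\eps^4m^2$ for some $m\in\dN$.
\item If $n\in\cS(E)$ and $\eps\sqrt{n+1}\le\tau_0$, then $\cR^-_E(\eps)\cap\dD_{1/4}(\nu_n)$ consists of exactly one point $\lm_n^E(\Op_\eps)$, and
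\[
 \Big|\lm_n^E(\Op_\eps)-\nu_n+\frac{\eps^4}{16}\big[(2n+1)+2n(n+1)\ii\big]\Big|\le C(n+1)^3\eps^6 .
\]
\item If $n\in\dN\setminus\cS(E)$ and $\eps\sqrt{n+1}\le\tau_0$, then $\cR^-_E(\eps)\cap\dD_{1/4}(\nu_n)=\varnothing$.
\end{myenum}
\end{thm}

Theorems~\ref{thm:discr} and~\ref{thm:res} contain the two main theorems of~\cite{ELT16}, where $E$ and $n$ are fixed and the remainders are $\cO(\eps^5)$. The remainder $\cO(\eps^6)$ was conjectured there.

\begin{remark}
Two points in the arXiv version of~\cite{ELT16} have to be corrected for its statements to hold.

(a) The inequality in~(i) is printed there with ``for all $m$'', while the proof gives ``for some $m$''. The printed version would contradict~(ii), since for small $\eps$ the inequalities with $m=1$ and $m=3$ are incompatible.

(b) All $u\in L^2(\dR)$ are admitted there in the definition of resonances. However, for $u(x)=\operatorname{sgn}(x)e^{-a|x|}$ with $\Re a>0$, formula~\eqref{eq:resolvent} below gives $\frr_n(\lm;u)=[(\Re a)(r_n+a)(r_n+\ov a)]^{-1}$. Thus every point of every non-physical sheet would be a resonance. With compactly supported $u$ one obtains exactly the set that is analysed in~\cite{ELT16}; see Remark~\ref{rem:same}.
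\end{remark}

\subsection*{Structure of the paper}
Section~\ref{sec:rec} introduces the recurrence, solves it by a geometric series, and states the criterion for resonances. Parts~(i) of both theorems are obtained in Section~\ref{sec:free}, and the remaining parts in Section~\ref{sec:weak}. Appendix~\ref{app} proves the criterion together with Proposition~\ref{prop:cont}, using only Lemmata~\ref{lem:series} and~\ref{lem:growth}.

\section{Recurrence-type conditions}\label{sec:rec}

Given $\eps>0$ and complex numbers $r_m$, we let $\sfL$ act on sequences by
\begin{equation}\label{eq:L}
 (\sfL c)_m:=\eps\sqrt m\,c_{m-1}+2r_mc_m+\eps\sqrt{m+1}\,c_{m+1},\qquad m\in\dN_0 .
\end{equation}
The functions $u_m(x)=c_me^{-r_m|x|}$ satisfy~\eqref{eq:jump} exactly when $\sfL c=0$. Note that a non-zero solution of $\sfL c=0$ has $c_0\neq0$.

\begin{lem}\label{lem:series}
Let $n\in\dN_0$, and let $M$ be either $\{m\in\dN_0\colon m>n\}$ or $\dN_0\setminus\{n\}$. Assume that for some $\theta\in(0,1)$
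\begin{equation}\label{eq:dom}
 \eps\sqrt{m+1}\le\theta|r_m|,\qquad m\in M .
\end{equation}
Then there is a sequence $q$ with $q_n=1$ and $(\sfL q)_m=0$ for $m\in M$, such that the following hold.
\begin{myenum}
\item If $c$ is bounded and $(\sfL c)_m=0$ for $m\in M$, then $c_m=c_nq_m$ for $m\in M$.
\item $|q_m|\le\theta^{|m-n|}/(1-\theta)$ for all $m$, and
\[
 \Big|q_m+\frac{\eps\sqrt{\max\{m,n\}}}{2r_m}\Big|\le\frac{\theta^3}{1-\theta}
 \qquad\text{for } m\in M\cap\{n-1,n+1\}.
\]
\item If the $r_m$ are holomorphic functions of a parameter and~\eqref{eq:dom} holds with a fixed $\theta$, then the $q_m$ are holomorphic too.
\end{myenum}
\end{lem}

\begin{proof}
Define $\sfT$ on $\ell^\infty(\dN_0)$ by
\[
 (\sfT c)_m:=-\frac{\eps}{2r_m}\big(\sqrt m\,c_{m-1}+\sqrt{m+1}\,c_{m+1}\big),\qquad m\in M,
\]
and $(\sfT c)_m:=0$ for $m\notin M$. By~\eqref{eq:dom}, $\|\sfT\|\le\theta$. Entries with index outside $M\cup\{n\}$ do not occur in the equations $(\sfL c)_m=0$, $m\in M$, so we may set them to zero. These equations then read $c=c_n\sfe_n+\sfT c$. Hence
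\[
 q:=\sum_{j\ge0}\sfT^j\sfe_n
\]
solves them, has $q_n=1$, and satisfies~(i).

Since $\sfT$ changes indices by $\pm1$, the entry $(\sfT^j\sfe_n)_m$ vanishes unless $j-|m-n|$ is even and non-negative. This gives~(ii), the explicit term coming from $j=1$. Finally, $(\sfT^j\sfe_n)_m$ is a polynomial in finitely many $1/r_l$, $l\in M$, and the series converges uniformly. This gives~(iii).
\end{proof}

The link with the operator is the following criterion, proved in Appendix~\ref{app}.

\begin{thm}\label{thm:crit}
Let $\eps\in(0,1)$ and $\lm\in Z_E$, and let $r_m=r_m(\lm)$ be as in~\eqref{eq:r}. Then
\[
 \lm\in\cR_E(\eps)\quad\Longleftrightarrow\quad \sfL c=0\ \text{ has a non-zero bounded solution.}
\]
Such a solution decays exponentially. A point $\lm<\nu_0$ belongs to $\cR_\varnothing(\eps)$ if and only if it is an eigenvalue of $\Op_\eps$.
\end{thm}

\begin{remark}\label{rem:same}
The substitution $\xi_m=t_mc_m$ with $t_m^2=r_m$ turns $\sfL c=0$ into $\xi+\eps\mathsf J\xi=0$, where $\mathsf J$ has zero diagonal and off-diagonal entries $\sqrt m/(2t_{m-1}t_m)$. For suitable signs of the $t_m$ this is the Jacobi matrix $\mathsf J_E(\lm)$ of~\cite{ELT16}. Because bounded solutions decay exponentially, our criterion is equivalent to the condition $\ker(\mathsf I+\eps\mathsf J_E(\lm))\ne\{0\}$ in $\ell^2(\dN_0)$ used there.
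\end{remark}

\section{Localization by a growth estimate}\label{sec:free}

In this section $\eps\in(0,1)$, $\lm\in Z_E$, and $r_m=r_m(\lm)$. Thus $r_m\ne0$ and $|r_m|/\sqrt{m+1}\to1$.

\begin{lem}\label{lem:growth}
If $|r_{m-1}r_m|\ge\eps^2m$ for all $m\in\dN$, then every non-zero solution of $\sfL c=0$ is unbounded.
\end{lem}

\begin{proof}
We show by induction that
\begin{equation}\label{eq:growth}
 \eps\sqrt{m+1}\,|c_{m+1}|\ge|r_mc_m|,\qquad m\in\dN_0 .
\end{equation}
For $m=0$ this follows from $\eps c_1=-2r_0c_0$. If it holds for $m-1$, then
\[
 \eps\sqrt m\,|c_{m-1}|\le\frac{\eps^2m}{|r_{m-1}|}|c_m|\le|r_mc_m|,
\]
and $(\sfL c)_m=0$ yields~\eqref{eq:growth} for $m$. As $c_0\ne0$, no $c_m$ vanishes, and $\liminf|c_{m+1}/c_m|\ge1/\eps>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}\,(i) and Theorem~\ref{thm:discr}\,(i)]
Since $|r_m|^2=|\nu_m-\lm|$, the first claim is Lemma~\ref{lem:growth} combined with Theorem~\ref{thm:crit}. For $\lm=\lm_1(\Op_\eps)$ it provides $m\in\dN$ with $(m-\lm)^2-\frac14<\eps^4m^2$. By the triangle inequality in $\dR^2$,
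\[
 m-\lm<\sqrt{\tfrac14+\eps^4m^2}\le\sqrt{\tfrac14+\eps^4}+(m-1)\eps^2\le\sqrt{\tfrac14+\eps^4}+m-1,
\]
which is the second claim.
\end{proof}

\section{The weak coupling regime}\label{sec:weak}

Fix $E$ and $n\in\dN_0$, and put $\tau:=\eps\sqrt{n+1}$. All $\cO$-constants in this section are absolute. We use the coordinate $k$ given by $\lm=\nu_n-k^2$. On the disc $|k|^2<1/2$ define the holomorphic functions
\begin{equation}\label{eq:rho}
 \rho_m(k):=
 \begin{cases}
  s_m(m-n+k^2)^{1/2},& m>n,\\
  k,& m=n,\\
  \ii s_m(n-m-k^2)^{1/2},& m<n.
 \end{cases}
\end{equation}

\begin{lem}\label{lem:root}
Let $\tau$ be smaller than a suitable absolute constant. Then there is exactly one $k\in\dD_{1/2}(0)$ for which $\sfL c=0$ with $r_m=\rho_m(k)$ has a non-zero bounded solution. This value is
\begin{equation}\label{eq:root}
 k_*=\frac{\eps^2}{4}\big[(n+1)s_{n+1}-\ii\,n\,s_{n-1}\big]+\cO(\tau^4).
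\end{equation}
\end{lem}

\begin{proof}
For $m\ne n$ and $|k|^2<1/2$ we have $|\rho_m|^2\ge|m-n|/2$, so
\[
 m+1\le2(n+1)|m-n|\le4(n+1)|\rho_m|^2 .
\]
Thus, for $\tau\le1/4$, Lemma~\ref{lem:series} applies with $M=\dN_0\setminus\{n\}$ and $\theta=2\tau$. By its part~(i), a non-zero bounded solution exists if and only if $q$ also satisfies the $n$-th equation, that is, $f(k):=(\sfL q)_n=0$. By parts~(ii) and~(iii), $f$ is holomorphic and
\begin{equation}\label{eq:f}
 f(k)=2k-\frac{\eps^2}{2}\Big(\frac{n}{\rho_{n-1}(k)}+\frac{n+1}{\rho_{n+1}(k)}\Big)+\cO(\tau^4).
\end{equation}
In particular, $f(k)=2k+\cO(\tau^2)$. For small $\tau$, Rouch\'e's theorem on the circle $|k|=1/2$ shows that $f$ has exactly one zero $k_*$ in $\dD_{1/2}(0)$, and $k_*=\cO(\tau^2)$. Hence $1/\rho_{n+1}(k_*)=s_{n+1}+\cO(\tau^4)$ and, if $n\ge1$, $1/\rho_{n-1}(k_*)=-\ii s_{n-1}+\cO(\tau^4)$. Inserting this in~\eqref{eq:f} gives~\eqref{eq:root}.
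\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discr}\,(ii)]
Take $E=\varnothing$ and $n=0$. For $k\in(0,1/2)$ we have $\rho_m(k)=r_m(\nu_0-k^2)$. Complex conjugation takes solutions for $k$ to solutions for $\ov k$, so $k_*$ is real by uniqueness. Moreover, $k_*=\eps^2/4+\cO(\eps^4)>0$ for small $\eps$. By Theorem~\ref{thm:crit}, the only eigenvalue in $(1/4,1/2)$ is $\nu_0-k_*^2=\nu_0-\eps^4/16+\cO(\eps^6)$. By Theorem~\ref{thm:discr}\,(i), there is no lower one when $\eps$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}\,(ii)--(iii)]
Let $n\ge1$, and let $Q$ be the open first quadrant. The map $\lm\mapsto k=r_n(\lm)$ is a bijection from the half-disc $\dD_{1/4}(\nu_n)\cap\dC_-$ in $Z_E$ onto $\{k\in\dD_{1/2}(0)\colon s_nk\in Q\}$. Under this map $r_m(\lm)=\rho_m(k)$ for all $m$, because $w^{1/2}=\ii(-w)^{1/2}$ for $w\in\dC_+$. By Theorem~\ref{thm:crit} and Lemma~\ref{lem:root}, the half-disc therefore contains exactly one resonance, namely $\nu_n-k_*^2$, if $s_nk_*\in Q$, and none otherwise. Now
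\[
 s_nk_*=\frac{\eps^2}{4}\big[(n+1)s_ns_{n+1}-\ii\,n\,s_ns_{n-1}\big]+\cO(\tau^4),
\]
and the real and imaginary parts of the leading term have modulus at least $\tau^2/8$. So, for $\tau\le\tau_0$ with a small absolute $\tau_0$, we have $s_nk_*\in Q$ if and only if $s_ns_{n+1}=1$ and $s_ns_{n-1}=-1$. This is the condition $n\in\cS(E)$. In that case
\[
 k_*^2=\frac{\eps^4}{16}(n+1+\ii n)^2+\cO(\tau^6)
 =\frac{\eps^4}{16}\big[(2n+1)+2n(n+1)\ii\big]+\cO(\tau^6).\qedhere
\]
\end{proof}

\begin{remark}
The series for $q$ also converges for small complex $\eps$. It makes $f$ holomorphic in $(k,\eps)$, even in $\eps$, and equal to $2k$ at $\eps=0$. Hence $\lm_1(\Op_\eps)$ and $\lm_n^E(\Op_\eps)$ are convergent power series in $\eps^2$ for small $\eps$.
\end{remark}

\appendix
\section{Green's function, continuation of the resolvent, and the criterion}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:cont} and Theorem~\ref{thm:crit}]
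Fix $\theta\in(\eps,1)$ and $R>0$. Let $\Omega$ be the part of $\wt Z$ where $\Re\lm<R$, and let $r_m=r_m(\lm)$.

\smallskip\noindent\emph{Step 1: the decaying solution.}
On $\Omega$ we have $|r_m|^2\ge\nu_m-R$. So there is $N$ such that~\eqref{eq:dom} holds on $\Omega$ for all $m>N$. Take $q_m$, $m\ge N$, from Lemma~\ref{lem:series} with $n=N$ and $M=\{m>N\}$. Then determine $q_{N-1},\dots,q_0$ from $(\sfL q)_m=0$, $m=N,\dots,1$. The sequence $q$ is non-zero, decays exponentially, and has holomorphic entries. By Lemma~\ref{lem:series}\,(i), it spans the bounded solutions of the equations $(\sfL c)_m=0$, $m\ge1$. Put
\[
 W:=(\sfL q)_0=2r_0q_0+\eps q_1 .
\]
Then $\sfL c=0$ has a non-zero bounded solution if and only if $W(\lm)=0$, and this solution is a multiple of $q$.

Each set $Z_E\cap\Omega$ is connected and contains the point $-1$, where $W\ne0$ by Lemma~\ref{lem:growth}. Hence the zeros of $W$ are isolated. Away from them, $q/W$ is the unique bounded solution of $\sfL c=\sfe_0$, so it does not depend on $R$ or $N$. As $R$ is arbitrary, the entries of $q/W$ are meromorphic on all of $\wt Z$.

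\smallskip\noindent\emph{Step 2: Green's function.}
Let $p$ solve $\sfL p=0$ with $p_0=1$. Its entries are polynomials in the $r_m$. The Wronskian $w_m:=\eps\sqrt{m+1}\,(p_mq_{m+1}-p_{m+1}q_m)$ satisfies $w_0=W$ and $w_m-w_{m-1}=p_m(\sfL q)_m-q_m(\sfL p)_m=0$ for $m\geq1$. Consequently, for $n\in\dN_0$ and $W\ne0$, the exponentially decaying sequence
\[
 g_m:=\frac{p_{\min\{m,n\}}\,q_{\max\{m,n\}}}{W}
\]
solves $\sfL g=\sfe_n$. Indeed, $(\sfL g)_m=0$ for $m\ne n$, and $(\sfL g)_n=w_n/W=1$.

\smallskip\noindent\emph{Step 3: the resolvent.}
For $u\in L^2(\dR)$ and $\Re k>0$ set
\[
 \Phi(k;u):=\int_\dR e^{-k|t|}u(t)\,\dd t,\qquad
 (\sfD_ku)(x):=\int_\dR\frac{e^{-k|x-t|}-e^{-k(|x|+|t|)}}{2k}\,u(t)\,\dd t .
\]
The function $v=\sfD_ku$ lies in $H^1(\dR)\cap H^2(\dR\setminus\{0\})$ and solves $-v''+k^2v=u$ away from the origin. It satisfies $v(0)=0$ and $v'(0+)-v'(0-)=\Phi(k;u)$.

Let $\lm\in Z_\varnothing\cap\Omega$ be non-real with $W(\lm)\ne0$. Then $\inf_m\Re r_m>0$, and the functions
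\[
 u_m(x):=\delta_{mn}(\sfD_{r_n}u)(x)+\Phi(r_n;u)\,g_m\,e^{-r_m|x|}
\]
form an element of $\cH$ with $-u_m''+(\nu_m-\lm)u_m=\delta_{mn}u$ for $x\neq0$. They satisfy~\eqref{eq:jump} because $\sfL g=\sfe_n$. Thus $\{u_m\}=(\Op_\eps-\lm)^{-1}u\otimes\sfe_n$, and
\begin{equation}\label{eq:resolvent}
 \frr_n(\lm;u)=(\sfD_{r_n}u,u)_{L^2(\dR)}+\Phi(r_n;u)\,\Phi(r_n;\ov u)\,\frac{p_nq_n}{W}.
\end{equation}
For $u\in L^2_{\rm c}(\dR)$, both $\Phi(k;u)$ and $(\sfD_ku,u)_{L^2(\dR)}$ are entire in $k$. So the right-hand side of~\eqref{eq:resolvent} is meromorphic on the connected surface $\wt Z$. This proves Proposition~\ref{prop:cont}.

\smallskip\noindent\emph{Step 4: the poles.}
By~\eqref{eq:resolvent}, every resonance in $\Omega$ is a zero of $W$. Conversely, let $W(\lm_0)=0$. Then $\sfL q=0$ at $\lm_0$, so $q_0(\lm_0)\ne0$. Take $n=0$, and let $u$ be the indicator function of an interval $[0,a]$ so short that $\Phi(r_0(\lm_0);u)\ne0$. Then~\eqref{eq:resolvent} has a pole at $\lm_0$. Together with Step~1, this proves the equivalence and the decay in Theorem~\ref{thm:crit}.

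Finally, let $\lm_0<\nu_0$ lie on $Z_\varnothing$. If $W(\lm_0)=0$, then $\{q_me^{-r_m|x|}\}$ is an eigenfunction of $\Op_\eps$ with eigenvalue $\lm_0$. Conversely, given a normalised eigenfunction $U$ for $\lm_0$, choose $n$ and $u\in L^2_{\rm c}(\dR)$ with $\langle u\otimes\sfe_n,U\rangle\ne0$. The spectral theorem gives $t\Im\frr_n(\lm_0+\ii t;u)\ge|\langle u\otimes\sfe_n,U\rangle|^2$ for $t>0$, so $\lm_0$ is a pole.
\end{proof}

\end{document}
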